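\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ud}{\mathrm d}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathbf I}
\newcommand{\K}{\mathbf K}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Sing}{Sing}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

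\title[No point defects for any biaxial vacuum]{Absence of point defects for every biaxial Landau--de Gennes vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that energy-minimizing maps from a three-dimensional domain into the manifold of $\Q$-tensors with any three prescribed distinct eigenvalues are smooth. Fu, Wang, Wang and Zhang proved this for the eigenvalues $r,-r,0$. Our result holds for every target covered by $\Sp^3$ with a left-invariant metric of nonnegative scalar curvature, and in higher dimensions it gives the optimal codimension four for the singular set. We reduce the problem to one explicit cone and compare it with a smooth map. The energy difference is a negative multiple of the scalar curvature. Biaxial vacua are scalar flat and form the borderline case of this comparison. The curvature hypothesis cannot be dropped: a calibration shows that the cone is minimizing in Berger spheres with sufficiently long fibers.
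\end{abstract}

\maketitle

\section{Setting and statement}

\subsection{Introduction}

In the Landau--de Gennes theory, the state of a nematic liquid crystal is a map $\Q$ into the space $\Sp_0$ of symmetric traceless $3\times3$ matrices, which carries the Frobenius norm. With one elastic constant, its energy is
\[
E_\varepsilon(\Q;U)=\int_U\Bigl(\frac12|\nabla\Q|^2+\frac1{\varepsilon^2}f_{\mathrm{bulk}}(\Q)\Bigr)\ud x,
\]
where $f_{\mathrm{bulk}}\geq0$ is invariant under rotations. The model is biaxial if the zero set of $f_{\mathrm{bulk}}$ is an orbit
\[
\cN_\D:=\{\mathbf R\D\mathbf R^{\mathrm T}:\mathbf R\in\mathrm{SO}(3)\}
\]
of a tensor $\D\in\Sp_0$ with three distinct eigenvalues. Every such orbit is the zero set of a sextic potential, for example of $(\tr\Q^2-\tr\D^2)^2+(\tr\Q^3-\tr\D^3)^2$. These orbits are all diffeomorphic to $\Sp^3/Q_8$. Up to scale their metrics form a one-parameter family, which collapses to the uniaxial vacuum $\mathbb{RP}^2$ as two eigenvalues merge.

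As $\varepsilon\to0$, minimizers of bounded energy converge along subsequences to minimizing harmonic maps into the vacuum; see \cite{CL,WZ}. Let $\cN$ be a closed Riemannian manifold and $\Omega\subset\R^m$ an open set. We call $u\in H^1_\loc(\Omega;\cN)$ a \emph{local minimizer} if, on each ball $U\subset\!\subset\Omega$, it minimizes
\[
E(u;U):=\frac12\int_U|\nabla u|^2\,\ud x
\]
among $\cN$-valued maps with the same trace. By Schoen--Uhlenbeck \cite{SU82}, $u$ is smooth off a closed set $\Sing(u)$ of dimension at most $m-3$. For $m=3$ this set is discrete, and its elements are the point defects.

Point defects occur for $\cN=\mathbb{RP}^2$ and $\Sp^2$, where Brezis--Coron--Lieb \cite{BCL} classified them. They do not occur for the round $\Sp^3$ \cite{SU84,LW}, or for compact Lie groups with bi-invariant metrics \cite{Kr1,Kr2}. Fu--Wang--Wang--Zhang \cite{FWWZ} excluded them for $\cN_\D$ with $\D=r\diag(1,-1,0)$. This is the only biaxial orbit, up to scale, whose metric lifts to a Berger metric, and their destabilizing field is built from the additional Hopf symmetry. For analytic targets without stable harmonic two-spheres, Li \cite[Theorem~1.3]{Li} proved smoothness in dimension three for generic boundary data. We treat all biaxial orbits and all minimizers.

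\begin{thm}[All biaxial vacua]\label{thm:main}
Let $\D\in\Sp_0$ have three distinct eigenvalues and let $\Omega\subset\R^3$ be open. Every local minimizer $\Q_0\in H^1_\loc(\Omega;\cN_\D)$ is smooth.
\end{thm}

Thus a vacuum orbit of nonzero $\Q$-tensors admits minimizing point defects if and only if it is uniaxial. Theorem~\ref{thm:main} is a special case of the following result.

\begin{thm}[Nonnegative scalar curvature]\label{thm:scal}
Let the universal cover of $\cN$ be $\Sp^3$ with a left-invariant metric of nonnegative scalar curvature. Let $u\in H^1_\loc(\Omega;\cN)$ be a local minimizer, where $\Omega\subset\R^m$. Then $\Sing(u)$ is empty if $m=3$, discrete if $m=4$, and of Hausdorff dimension at most $m-4$ if $m\geq4$. For each such $\cN$ and each $m\geq4$, the dimension $m-4$ is attained.

The hypothesis holds for every three-dimensional orbit of an orthogonal representation of $\mathrm{SO}(3)$ whose irreducible summands have dimension at most five.
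\end{thm}

The last assertion covers order parameters made of any finite number of vectors and second-order tensors, such as the two-tensor biaxial models.

It is natural to ask whether the conclusion holds for every left-invariant metric. The answer is no. Let $\cN_\ell$ be the $\mathrm{SO}(3)$-orbit of $\operatorname{Re}(x_1+\mathrm ix_2)^\ell$ in the space of harmonic polynomials of degree $\ell$, that is, of symmetric traceless tensors of order $\ell$. Up to scale, $\cN_2$ is the target in \cite{FWWZ}.

\begin{thm}[Point defects for long Hopf fibers]\label{thm:long}
Give $\Sp^3$ the Berger metric obtained by multiplying lengths along the fibers $t\mapsto qe^{\mathrm kt}$ by $M$. If $M$ is sufficiently large, then
\[
x\longmapsto\frac{x_1\mathrm i+x_2\mathrm j+Mx_3\mathrm k}{(x_1^2+x_2^2+M^2x_3^2)^{1/2}}
\]
is a local minimizer on $\R^3$. For all sufficiently large $\ell$, there is a local minimizer $\R^3\to\cN_\ell$ with a point defect.
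\end{thm}

We do not determine the exact set of metrics of negative scalar curvature for which defects occur.

\begin{rem}
Theorem~\ref{thm:main} also has a consequence for $\varepsilon>0$. Suppose that $f_{\mathrm{bulk}}$ is smooth, has zero set $\cN_\D$, has positive definite Hessian in the normal directions, and is bounded away from zero at infinity. On a smooth bounded domain in $\R^3$, let $\Q_\varepsilon$ minimize $E_\varepsilon$ with fixed smooth $\cN_\D$-valued boundary data, and assume uniform energy and $L^\infty$ bounds. By \cite[Theorem~1.1]{CL}, subsequences converge locally uniformly, up to the boundary, away from the singular set of a limiting minimizer. That set is empty by Theorem~\ref{thm:main} and boundary regularity \cite{SU83}. Hence $\Q_\varepsilon$ has three distinct eigenvalues everywhere once $\varepsilon$ is small.
\end{rem}

\subsection{Proof strategy}

As in \cite{FWWZ}, we blow up at a defect and lift the tangent cone to $\Sp^3$. We then use explicit competitors in place of the second variation.

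A left-invariant metric is described by a positive diagonal matrix $\B$. We first show that every harmonic two-sphere is a left translate of $\B R/|\B R|$, with $R:\Sp^2\to\Sp^2$ a rational map. If $\deg R\geq2$, splitting the singularity in two lowers the energy. If $\deg R=1$, translating the singularity shows that $R$ is a rotation. These two steps follow the scheme of \cite{BCL} for the round $\Sp^2$; here the splitting is built from Laguerre's polar derivative and estimated by Jensen's inequality. The remaining cone $\B x/|\B x|$ is compared with the smooth quaternion-valued map $(1+\B x)/|1+\B x|$. The energy difference is $-\frac{\pi^2}{4}(\det\B)\Scal$. When $\Scal=0$ the smooth map would be a minimizer too, but it is not harmonic.

Theorem~\ref{thm:long} is proved with a null Lagrangian, in the spirit of Lin's proof that $x/|x|$ is minimizing \cite{Lin}. Its coefficients depend on the point of the target.

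\subsection{Organization of this paper}

Section~\ref{sec:metric} computes the orbit metrics and finds all harmonic two-spheres. Section~\ref{sec:cones} proves a comparison principle for minimizing cones. Section~\ref{sec:reduce} leaves only one possible cone, and Section~\ref{sec:contra} excludes it, proving Theorems~\ref{thm:main} and~\ref{thm:scal}. Section~\ref{sec:long} proves Theorem~\ref{thm:long}.

\subsection{Notation and conventions}

\begin{itemize}
\item $\Sp^3$ is the group of unit quaternions, and $\R^3=\operatorname{Im}\mathbb H$ has the basis $(e_1,e_2,e_3)=(\mathrm i,\mathrm j,\mathrm k)$. In complex formulas $\mathrm i$ is the scalar imaginary unit, and dot and cross products are extended bilinearly.
\item Matrices carry the Frobenius inner product. We write $[a]v:=a\times v$, and $\cof$ denotes the cofactor matrix.
\item $\B=\diag(b_1,b_2,b_3)$ with $b_i>0$, $\A:=\B^2=\diag(A_1,A_2,A_3)$, and $\beta:=\det\B$. We use the identities
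\begin{equation}\label{eq:cross}
\B a\times\B b=\beta\B^{-1}(a\times b),\qquad \A a\times b+a\times\A b=(\tr\A)\,a\times b-\A(a\times b).
\end{equation}
\item $B_r\subset\R^3$ is the ball of radius $r$ about $0$. Integrals over $\Sp^2$ use the round area unless another measure is shown.
\end{itemize}

\section{The pullback metrics and their harmonic two-spheres}\label{sec:metric}

\subsection{Orbit metrics}

Let $g_\B$ be the left-invariant metric on $\Sp^3$ with $|qa|_{g_\B}=|\B a|$ for $a\in\R^3$. An inner automorphism brings any left-invariant metric to this form. The orthonormal frame $X_i(q):=qe_i/b_i$ satisfies $[X_2,X_3]=(2A_1/\beta)X_1$ and its cyclic permutations. Milnor's formulas \cite[\S4]{Mil} therefore give
\begin{equation}\label{eq:scal}
\begin{aligned}
\tfrac12\beta^2\Scal(g_\B)&=(\tr\A)^2-2|\A|^2\\
&=(b_1+b_2+b_3)(b_2+b_3-b_1)(b_3+b_1-b_2)(b_1+b_2-b_3).
\end{aligned}
\end{equation}

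\begin{lem}\label{lem:orbits}
The orbits described in Theorem~\ref{thm:scal} are covered by $\Sp^3$ with a left-invariant metric of nonnegative scalar curvature. Each $\cN_\D$ is such an orbit and is scalar flat. For $\ell\geq2$, the metric of $\cN_\ell$ lifts to a multiple of $g_\B$ with $\B=\diag(1,1,\sqrt{2\ell})$.
\end{lem}

\begin{proof}
Let $\mathbf R_q$ be the rotation $a\mapsto qa\overline q$. For $v$ in an orthogonal representation, the map $q\mapsto\mathbf R_q\cdot v$ pulls the Euclidean metric back to a left-invariant form. Let $\A_v\geq0$ be its matrix at $1$. If the orbit is three-dimensional, this map is a covering and $\A_v>0$.

For a vector $v\in\R^3$, the differential at $1$ is $a\mapsto2a\times v$, so $\A_v^{1/2}$ has eigenvalues $0,2|v|,2|v|$. For a tensor $v=\diag(\lambda_1,\lambda_2,\lambda_3)$, it is $a\mapsto2([a]v-v[a])$, so
\[
\A_v^{1/2}=\sqrt8\diag(|\lambda_2-\lambda_3|,|\lambda_3-\lambda_1|,|\lambda_1-\lambda_2|).
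\]
In both cases one eigenvalue is the sum of the other two. The factorization in \eqref{eq:scal} gives $\tr\A_v=\sqrt2|\A_v|$. Now $\A_v$ is additive over orthogonal direct sums, and the irreducible representations of dimension at most five are the scalars, the vectors and $\Sp_0$. The triangle inequality gives $\tr\A_v\geq\sqrt2|\A_v|$ in general.

For $v=\operatorname{Re}(x_1+\mathrm ix_2)^\ell$, rotation by $\pi/\ell$ about $e_3$ sends $v$ to $-v$. Hence $\A_v$ is axially symmetric. Its $(3,3)$ entry is $4\ell^2|v|^2$, and its trace is $4\ell(\ell+1)|v|^2$ by the Casimir identity. Thus $\A_v=2\ell|v|^2\diag(1,1,2\ell)$.
\end{proof}

\subsection{The harmonic map equation and a family of maps}

For a map $u$ from a Euclidean domain to $(\Sp^3,g_\B)$, let $\G(u)$ be the matrix with columns $G_j:=\B\omega_j$, where $\omega_j:=u^{-1}\partial_ju$. It is the matrix of $\ud u$ in the frame $(X_i)$, so $|\nabla u|=|\G(u)|$. The variation $ue^{t\xi}$ changes $\omega_j$ at the rate $\partial_j\xi+2\omega_j\times\xi$. Thus $u$ is harmonic exactly when $\sum_j\partial_j\A\omega_j=2\sum_j\A\omega_j\times\omega_j$. By \eqref{eq:cross}, this reads
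\begin{equation}\label{eq:EL}
\beta\sum_j\partial_jG_j=2\sum_j\A G_j\times G_j.
\end{equation}

For $t\geq0$ and $x\in\R^3$, put
\[
U_t(x):=\frac{t+\B x}{|t+\B x|}\in\Sp^3.
\]
Since $\operatorname{Im}((t-\B x)\B\,\ud x)=t\B\,\ud x-\B x\times\B\,\ud x$, we have
\begin{equation}\label{eq:Ut}
\G(U_t)=\frac{t\A-\beta[x]}{t^2+|\B x|^2}.
\end{equation}
In particular, $\psi:=U_0|_{\Sp^2}$ is a conformal diffeomorphism onto the equator $\{\operatorname{Re}q=0\}$. Its area measure is
\begin{equation}\label{eq:mu}
\ud\mu=\rho(y)\,\ud y,\qquad\rho(y):=\beta^2|\B y|^{-4}=\rho(-y).
\end{equation}

\subsection{Harmonic two-spheres}

Immersed minimal spheres in $(\Sp^3,g_\B)$ are unique up to translation, by Meeks--Mira--P\'erez--Ros \cite{MMPR}, and they are equators; see \cite{Amb}. We must allow branch points, so we give a direct proof. It uses a holomorphic differential, as \cite{FWWZ} does in the Berger case.

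\begin{prop}\label{prop:spheres}
Every nonconstant harmonic map $\phi:\Sp^2\to(\Sp^3,g_\B)$ has the form $\phi=q_0\,(\psi\circ R)$, where $q_0\in\Sp^3$ and $R:\Sp^2\to\Sp^2$ is holomorphic and nonconstant.
\end{prop}

\begin{proof}
In a holomorphic coordinate $z$, put $\zeta:=\B\phi^{-1}\phi_z\in\C^3$. A nonconstant harmonic two-sphere is a conformal branched immersion \cite[Corollary~1.7]{SaU}. So $\zeta\cdot\zeta=0$, and $\ud\phi$ has finitely many zeros. Equation \eqref{eq:EL} and the Maurer--Cartan identity give
\[
\beta(\zeta_{\bar z}+\bar\zeta_z)=2(\A\zeta\times\bar\zeta-\zeta\times\A\bar\zeta),\qquad
\beta(\zeta_{\bar z}-\bar\zeta_z)=2\A(\zeta\times\bar\zeta),
\]
where $\bar\zeta_z=\partial_z\bar\zeta$. Adding them and using \eqref{eq:cross}, we obtain
\begin{equation}\label{eq:dbar}
\zeta_{\bar z}=\zeta\times\K\bar\zeta,\qquad\K:=\beta^{-1}\bigl((\tr\A)\I-2\A\bigr).
\end{equation}

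\smallskip\noindent\textit{A holomorphic quartic differential.}
Because $\zeta\cdot\zeta=\zeta\cdot\zeta_z=0$, the expression $(\zeta_z\cdot\zeta_z)\,\ud z^4$ does not depend on the coordinate. By \eqref{eq:dbar},
\[
\partial_{\bar z}(\zeta_z\cdot\zeta_z)=2(\zeta_z\times\zeta)\cdot\K\bar\zeta_z.
\]
Since $\zeta\times(\zeta_z\times\zeta)=0$, the vector $\zeta_z\times\zeta$ is a multiple of $\zeta$. Moreover $\zeta\cdot\K\bar\zeta_z=\K\zeta\cdot(\bar\zeta\times\K\zeta)=0$. The differential is therefore holomorphic on $\Sp^2$, and so $\zeta_z\cdot\zeta_z=0$.

\smallskip\noindent\textit{Recovery of the map.}
Where $\zeta\neq0$, let $y\in\Sp^2$ be the real unit vector with $y\times\zeta=\mathrm i\zeta$. Expand $\zeta_z$ in the basis $\zeta,\bar\zeta,y$. The identities $\zeta\cdot\zeta_z=\zeta_z\cdot\zeta_z=0$ give $\zeta_z\in\C\zeta$. Hence $y_z\cdot\zeta=y_z\cdot y=0$, so $y_z\in\C\zeta$ as well. The coefficient is determined by
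\[
y_z\cdot\bar\zeta=-y\cdot(\bar\zeta\times\K\zeta)=\mathrm i\,\bar\zeta\cdot\K\zeta
=\frac{\mathrm i}2|\zeta|^2(\tr\K-y\cdot\K y)=\frac{\mathrm i}{\beta}|\zeta|^2|\B y|^2.
\]
It follows that $y\times y_z=\mathrm iy_z$, so $y$ is holomorphic, and that $\zeta=-\beta|\B y|^{-2}\,y\times y_z$. By \eqref{eq:Ut}, the last identity says that $\phi^{-1}\ud\phi=(\psi\circ y)^{-1}\ud(\psi\circ y)$. The complement of the branch points is connected, so $\phi=q_0(\psi\circ y)$ there for a constant $q_0$. The smooth map $R:=\psi^{-1}(q_0^{-1}\phi)$ extends $y$ to all of $\Sp^2$.
\end{proof}

\section{Tangent cones and a comparison principle}\label{sec:cones}

A \emph{minimizing cone} is a nonconstant local minimizer $u_0(x)=\phi(x/|x|)$ on $\R^3$. Its link $\phi$ is smooth and harmonic. We use the following form of \cite[Theorem~IV]{SU82}: if a closed manifold admits no minimizing cone, then local minimizers into it satisfy the bounds on $\Sing(u)$ in Theorem~\ref{thm:scal}.

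Embed the target $\cN$ isometrically in a Euclidean space. We say that $u\in H^1_\loc(\R^3;\cN)$ is \emph{asymptotic} to $u_0$ if it is $C^1$ for large $|x|$ and
\begin{equation}\label{eq:asym}
|u-u_0|+|x|\,|\nabla(u-u_0)|=O(|x|^{-1})\quad\text{as }|x|\to\infty.
\end{equation}
The next lemma allows us to use such maps as competitors.

\begin{lem}\label{lem:compare}
Let $u$ be asymptotic to a minimizing cone $u_0$. Then
\[
\cD(u):=\lim_{L\to\infty}\bigl(E(u;B_L)-E(u_0;B_L)\bigr)
\]
exists and is nonnegative. If $\cD(u)=0$, then $u$ is a local minimizer.
\end{lem}

\begin{proof}
For a $C^1$ map $h:\Sp^2\to\cN$,
\[
\int_{\Sp^2}\bigl(|\nabla h|^2-|\nabla\phi|^2\bigr)=\int_{\Sp^2}\bigl(|\nabla(h-\phi)|^2-2\Delta\phi\cdot(h-\phi)\bigr)=O\bigl(\|h-\phi\|_{C^1}^2\bigr).
\]
Indeed, $\Delta\phi$ is normal to $\cN$, and the normal part of $h-\phi$ is $O(|h-\phi|^2)$. Apply this to $h=u(r\,\cdot)$ and use $|\partial_ru|=O(r^{-2})$. We get
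\begin{equation}\label{eq:slice}
\int_{\partial B_r}\bigl(|\nabla u|^2-|\nabla u_0|^2\bigr)=O(r^{-2}),
\end{equation}
so the limit exists.

Let $\xi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For large $L$, let $u^L$ be the nearest-point projection to $\cN$ of $u_0+\xi(x/L)(u-u_0)$. It satisfies \eqref{eq:asym}, and hence \eqref{eq:slice}, uniformly in $L$. Minimality of $u_0$ gives
\[
0\leq E(u^L;B_{2L})-E(u_0;B_{2L})=E(u;B_L)-E(u_0;B_L)+O(L^{-1}).
\]
Thus $\cD(u)\geq0$. Every compactly supported modification of $u$ is again asymptotic to $u_0$, which proves the last assertion.
\end{proof}

\section{Reduction to a single cone}\label{sec:reduce}

No curvature assumption is made in this section.

\begin{prop}\label{prop:unique}
Every minimizing cone in $(\Sp^3,g_\B)$ has the form $q_0U_0(\mathbf Ox)$ with $q_0\in\Sp^3$ and $\mathbf O\in\mathrm{SO}(3)$.
\end{prop}

By Proposition~\ref{prop:spheres} and a left translation, we may assume that the cone is $u_0(x)=\psi(R(x/|x|))$, where $R$ is rational of degree $d\geq1$. With $\mu$ as in \eqref{eq:mu}, its energy is $E(u_0;B_L)=d\,\mu(\Sp^2)L$.

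\subsection{Polarization of the rational map}

Identify $\Sp^2$ with $\mathbb{CP}^1$ and write $R=[P_0:P_1]$, with coprime binary forms of degree $d$. Define
\[
\Gamma([\xi],[\xi']):=\bigl[(\ud P_0)_\xi(\xi'):(\ud P_1)_\xi(\xi')\bigr].
\]
By Euler's identity, the differential of $(P_0,P_1)$ at $\xi$ sends $\xi$ to $d\cdot(P_0,P_1)(\xi)\neq0$. This differential is invertible unless $[\xi]$ is a critical point of $R$. Hence $\Gamma$ is holomorphic off a finite set $\mathcal Z\subset\Sp^2\times\Sp^2$ that misses the diagonal. Also $\Gamma(\omega,\omega)=R(\omega)$, and $\Gamma(\omega,\cdot)$ is a M\"obius map for all but finitely many $\omega$.

Let $\pi_\omega:\Sp^2\setminus\{\omega\}\to\omega^\perp\cong\C$ be stereographic projection from $\omega$. If $\gamma$ is the angle between $\omega$ and $\eta$, then $|\pi_\omega(\eta)|=\cot(\gamma/2)$. The next lemma is Laguerre's classical description of a polar as a center of mass.

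\begin{lem}\label{lem:laguerre}
Let $a_1(y),\dots,a_d(y)$ be the preimages of $y$ under $R$, with multiplicity. If $\omega$ is not critical and $R(\omega)\neq y$, the solution $\eta$ of $\Gamma(\omega,\eta)=y$ is given by
\[
\pi_\omega(\eta)=\frac1d\sum_{i=1}^d\pi_\omega(a_i(y)).
\]
\end{lem}

\begin{proof}
Choose linear coordinates in which $\omega=[1:0]$ and $\pi_\omega=\xi_0/\xi_1$. For $y=[y_0:y_1]$, the form $y_1P_0-y_0P_1$ is a nonzero multiple of $\prod_i(\xi_0-\pi_\omega(a_i)\xi_1)$. The differential of this product at $(1,0)$ takes the value $\sum_i(w-\pi_\omega(a_i))$ on $(w,1)$.
\end{proof}

Averaging our competitors will produce the following kernel.

\begin{lem}\label{lem:kernel}
For $V=\cot(\gamma/2)$, put
\[
j(V):=\frac{(1-\cos\gamma)(\pi-\gamma+\sin\gamma\cos\gamma)}{2\sin^3\gamma}=\frac{(1+V^2)^2\arctan V+V^3-V}{4V^3}.
\]
Then $w\mapsto j(|w|)$ is positive and strictly convex on $\C$, and $\int_{\Sp^2}j(|\pi_\omega(a)|)\,\ud\omega=4\pi$ for every $a\in\Sp^2$.
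\end{lem}

\begin{proof}
The function $j$ extends smoothly and evenly across $0$, with $j(0)=2/3$. Differentiation gives
\[
j''(V)=\frac{3+V^2}{V^5}\Bigl(\arctan V-\frac{3V}{3+V^2}\Bigr).
\]
The bracket vanishes at $0$ and has derivative $4V^4(1+V^2)^{-1}(3+V^2)^{-2}$. So $j$ is strictly convex and increasing on $[0,\infty)$, which proves the first claim. With $t=\pi-\gamma$ and one integration by parts, the integral equals
\[
\pi\int_0^\pi\frac{t-\sin t\cos t}{1-\cos t}\,\ud t=\pi\int_0^\pi2\sin^2t\cot\frac t2\,\ud t=4\pi.\qedhere
\]
\end{proof}

\subsection{Splitting the singularity}

\begin{lem}\label{lem:split}
The degree $d$ equals one.
\end{lem}

\begin{proof}
For $p\in\Sp^2$, set
\[
\omega:=\frac x{|x|},\qquad\eta:=\frac{x-p}{|x-p|},\qquad v_p(x):=\Gamma(\omega,\eta),\qquad u_p:=\psi\circ v_p.
\]
We show that $\cD(u_p)$ has negative mean if $d\geq2$.

\smallskip\noindent\emph{Step 1: the competitors.}
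Discard the null set of those $p$ which lie in $\operatorname{span}(\omega',\eta')$ for some $(\omega',\eta')\in\mathcal Z$. Since $p=|x|\omega-|x-p|\eta$, the pairs $(\omega,\eta)$ then avoid $\mathcal Z$. So do their limits as $x\to0$, $x\to p$ and $|x|\to\infty$, which satisfy $\eta=-p$, $\omega=p$ and $\omega=\eta$, respectively. Hence $v_p$ is smooth off $\{0,p\}$, and $|\nabla v_p|\leq C_p(|x|^{-1}+|x-p|^{-1})$. Because $\Gamma$ is smooth near the diagonal, $u_p$ is asymptotic to $u_0$.

The degree of $v_p$ on $\partial B_r$ is $d$ for $r>1$. For $r<1$ it is the degree of $\Gamma(\cdot,-p)$. This map is given by two forms of degree $d-1$ with no common zero, so its degree is $d-1$.

\smallskip\noindent\emph{Step 2: their energy.}
Let $(\tau_1,\tau_2,\omega)$ be a positive orthonormal frame. For an $\Sp^2$-valued map $v$, let $J(v):=v\cdot(\partial_{\tau_1}v\times\partial_{\tau_2}v)$. Then
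\[
\tfrac12|\nabla v|^2-J(v)=\tfrac12|\partial_{\tau_2}v-v\times\partial_{\tau_1}v|^2+\tfrac12|\partial_rv|^2.
\]
We have $\ud v_p=\Gamma_1\,\ud\omega+\Gamma_2\,\ud\eta$, where the partial differentials $\Gamma_1,\Gamma_2$ are complex linear. The term $\Gamma_1\,\ud\omega$ drops out of both squares. Write $|\Gamma_2|^2$ for the Jacobian of $\Gamma(\omega,\cdot)$, and let $\cos\gamma=\omega\cdot\eta$. It follows that
\[
\tfrac12|\nabla v_p|^2-J(v_p)=|\Gamma_2|^2\bigl(\tfrac12|\nabla\eta|^2-J(\eta)\bigr)=|\Gamma_2|^2\,\frac{1-\cos\gamma}{|x-p|^2}.
\]
Now $|\nabla u_p|^2=\rho(v_p)|\nabla v_p|^2$, and $\int_{\partial B_r}\rho(v_p)J(v_p)$ is $\mu(\Sp^2)$ times the degree. Step~1 gives
\begin{equation}\label{eq:Dp}
\cD(u_p)+\mu(\Sp^2)=\int_{\R^3}\rho(\Gamma)|\Gamma_2|^2\,\frac{1-\cos\gamma}{|x-p|^2}\,\ud x.
\end{equation}

\smallskip\noindent\emph{Step 3: the average over $p$.}
Fix $\omega$, write $x=r\omega$, and let $\vartheta$ be the angle between $\omega$ and $-p$. The vectors $\eta$ and $-p$ have the same azimuth about $\omega$. Moreover $0<\gamma<\vartheta$ and
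\[
r=\frac{\sin(\vartheta-\gamma)}{\sin\gamma},\qquad|x-p|=\frac{\sin\vartheta}{\sin\gamma},\qquad
\frac{r^2\,\ud r\,\ud p}{|x-p|^2}=\frac{\sin^2(\vartheta-\gamma)}{\sin^3\gamma}\,\ud\vartheta\,\ud\eta.
\]
Integration over $\vartheta\in(\gamma,\pi)$ produces the kernel $j$. We then substitute $y=\Gamma(\omega,\eta)$ and use Lemma~\ref{lem:laguerre}. All integrands are nonnegative, so \eqref{eq:Dp} yields
\begin{align*}
\int_{\Sp^2}\cD(u_p)\,\ud p+4\pi\mu(\Sp^2)
&=\int_{\Sp^2}\int_{\Sp^2}j(|\pi_\omega(\eta)|)\,\rho(\Gamma)|\Gamma_2|^2\,\ud\eta\,\ud\omega\\
&=\int_{\Sp^2}\int_{\Sp^2}j\Bigl(\Bigl|\frac1d\sum_i\pi_\omega(a_i(y))\Bigr|\Bigr)\ud\omega\,\ud\mu(y).
\end{align*}
The points $a_i(y)$ are distinct for almost every $y$. If $d\geq2$, Jensen's inequality and Lemma~\ref{lem:kernel} show that the last integral is strictly less than $4\pi\mu(\Sp^2)$. Then $\cD(u_p)<0$ for some $p$, contrary to Lemma~\ref{lem:compare}.
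\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
By Lemma~\ref{lem:split}, $R$ is a M\"obius map. For any $p\in\R^3$, the translate $u_0(\cdot-p)$ is asymptotic to $u_0$. The ray from $p$ in direction $\omega$ has length $L-p\cdot\omega+O(L^{-1})$ in $B_L$. Therefore
\[
0\leq\cD(u_0(\cdot-p))=-\frac12\int_{\Sp^2}|\nabla u_0|^2\,p\cdot\omega\,\ud\omega=-p\cdot\int_{\Sp^2}R^{-1}(y)\,\ud\mu(y).
\]
As $p$ is arbitrary, the last integral vanishes. By polar decomposition, $R^{-1}$ is a rotation composed with a conformal dilation $T$. There are $e\in\Sp^2$ and $t\in[0,1)$ with
\[
T(y)\cdot e=\frac{y\cdot e+t}{1+t\,y\cdot e},
\]
and $T$ is the identity if $t=0$. If $t>0$, then $T(y)\cdot e>y\cdot e$ for $y\neq\pm e$. Since $\mu$ is even, this gives $\int T\cdot e\,\ud\mu>0$, a contradiction. Hence $R$ is a rotation.
\end{proof}

\section{Contradiction to cone minimality}\label{sec:contra}

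\begin{prop}\label{prop:notmin}
If $\Scal(g_\B)\geq0$, then $U_0$ is not a local minimizer.
\end{prop}

\begin{proof}
Suppose that it is. The smooth map $U_1$ is asymptotic to $U_0$. By \eqref{eq:Ut},
\[
|\nabla U_t|^2=\frac{t^2|\A|^2+2\beta^2|x|^2}{(t^2+|\B x|^2)^2},
\]
so $|\nabla U_1|^2-|\nabla U_0|^2$ is integrable on $\R^3$. Substitute $X=\B x$. The mean of $2\beta^2|x|^2$ over $\{|X|=r\}$ is
\[
\tfrac23r^2\beta^2\tr\A^{-1}=\tfrac13r^2\bigl((\tr\A)^2-|\A|^2\bigr).
\]
We also have
\[
\int_0^\infty\frac{r^2\,\ud r}{(1+r^2)^2}=\frac\pi4,\qquad\int_0^\infty\Bigl(\frac{r^4}{(1+r^2)^2}-1\Bigr)\ud r=-\frac{3\pi}4.
\]
Together with \eqref{eq:scal}, these give
\begin{equation}\label{eq:key}
\cD(U_1)=\frac{\pi^2}{2\beta}\bigl(2|\A|^2-(\tr\A)^2\bigr)=-\frac{\pi^2\beta}4\Scal(g_\B)\leq0.
\end{equation}
By Lemma~\ref{lem:compare}, $\cD(U_1)=0$ and $U_1$ is a local minimizer. In particular, $U_1$ solves \eqref{eq:EL}.

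Relabel the axes cyclically so that $A_3$ is the largest entry of $\A$. We evaluate the third component of \eqref{eq:EL} at $x=e_3$, with $\G=\G(U_1)$. By \eqref{eq:Ut}, its two sides are
\[
\beta\sum_j\partial_j\G_{3j}=-\frac{2\beta A_3^2}{(1+A_3)^2},\qquad
2(A_1-A_2)(\G\G^{\mathrm T})_{12}=-\frac{2\beta(A_1-A_2)^2}{(1+A_3)^2}.
\]
They differ, because $|A_1-A_2|<A_3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:scal}]
Suppose that $\cN$ admits a minimizing cone. Its link lifts to $(\Sp^3,g_\B)$. The lifted cone is minimizing, because each competitor projects to a competitor in $\cN$ with the same energy. By Proposition~\ref{prop:unique}, $U_0$ is then minimizing, contrary to Proposition~\ref{prop:notmin}. The bounds on $\Sing(u)$ follow from \cite[Theorem~IV]{SU82}.

For sharpness, minimize $E$ on the unit ball of $\R^4$, with the covering map $\Sp^3\to\cN$ as boundary data. The homogeneous extension has finite energy, so a minimizer exists. It is smooth near the boundary \cite{SU83}. The covering is not null-homotopic, so the minimizer has an interior singularity. Its constant extension in $m-4$ further variables is a local minimizer by Fubini's theorem, and its singular set has dimension $m-4$.

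Lemma~\ref{lem:orbits} gives the assertion about orbits, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{A minimizing cone for long Hopf fibers}\label{sec:long}

In this section $\B=\diag(1,1,M)$, so the map in Theorem~\ref{thm:long} is $U_0$.

\subsection{The calibration criterion}

We identify an endomorphism $\Pi$ of $T\Sp^3$ with its matrix in the frame $(X_i)$. For a $3\times3$ matrix $\G$, put
\[
\cQ_\Pi(\G):=|\G|^2-2\langle\I-\Pi,\cof\G\rangle.
\]

\begin{lem}\label{lem:calib}
Let $\Pi$ be a bounded measurable endomorphism field with the following properties.
\begin{enumerate}
\item[(a)] $\dv(\Pi X_j)=0$ in distributions for $j=1,2,3$.
\item[(b)] $\cQ_{\Pi(q)}\geq0$ for almost every $q\in\Sp^3$.
\item[(c)] At almost every point of the equator, $\Pi$ is continuous and annihilates the normal vector.
\end{enumerate}
Then $U_0$ is a local minimizer.
\end{lem}

\begin{proof}
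Let $\Pi_k(q):=\int_{\Sp^3}\Pi(q'q)\varrho_k(q')\,\ud q'$, where $\varrho_k\geq0$ is a smooth approximate identity. Left translations preserve the frame and the volume, and $\cQ_\Pi$ is affine in $\Pi$. So the smooth fields $\Pi_k$ satisfy (a) and (b). The $X_j$ are divergence free and $H^2(\Sp^3;\R)=0$. Hence the contraction of $(\I-\Pi_k)X_j$ with the volume form equals $\ud\alpha_j$ for a smooth one-form $\alpha_j$. For $u\in H^1_\loc(\R^3;\Sp^3)$,
\[
\langle\I-\Pi_k(u),\cof\G(u)\rangle\,\ud x=\sum_j\ud x_j\wedge u^*\ud\alpha_j=\sum_j\ud x_j\wedge\ud(u^*\alpha_j).
\]
The last equality holds in distributions; to see it, extend $\alpha_j$ to $\R^4$ and mollify $u$. If $u=U_0$ outside $B_L$, it follows that
\[
E(u;B_L)\geq\int_{B_L}\langle\I-\Pi_k(u),\cof\G(u)\rangle=\int_{B_L}\langle\I-\Pi_k(U_0),\cof\G(U_0)\rangle.
\]
By \eqref{eq:Ut}, $\G(U_0)=[w]$ for a vector $w$. This vector is orthogonal to the image of $\G(U_0)$, so it is normal to the equator. Since $\cof[w]=w\otimes w$, property (c) and dominated convergence show that the right side tends to $\int_{B_L}|w|^2=E(U_0;B_L)$.
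\end{proof}

The next lemma gives two sufficient conditions for (b).

\begin{lem}\label{lem:pointwise}
\emph{(1)} If $\Pi$ is symmetric and positive semidefinite with trace $2$, then $\cQ_\Pi\geq0$.

\emph{(2)} For each $C_0$ there is $\varepsilon_0>0$ with the following property. Let $S$ be a symmetric endomorphism of $e_3^\perp$ with eigenvalues $0\leq\lambda_1\leq\lambda_2$, extended by $Se_3=0$. Let $\tau$ be a unit vector. If $\alpha^2\leq C_0\lambda_1\lambda_2$ and $\tr S+|\tau-e_3|\leq\varepsilon_0$, then $\cQ_\Pi\geq0$ for
\[
\Pi=S+(2-\tr S)\,\tau\otimes\tau+\alpha[e_3].
\]
\end{lem}

\begin{proof}
Write $\G=\sigma+[w]$ with $\sigma$ symmetric, and put $\Sigma:=2\sigma-(\tr\sigma)\I$. Then $\cof\G=\cof\sigma+w\otimes w+[\sigma w]$. For a unit vector $v$, computing in an orthonormal basis that contains $v$ gives
\[
\cQ_{2v\otimes v}(\G)=2|\sigma|^2-(\tr\sigma)^2+4\,v\cdot(\cof\sigma)v+4(w\cdot v)^2=|\Sigma v|^2+4(w\cdot v)^2.
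\]
Convex combinations give (1).

For (2), let $v_1,v_2\in e_3^\perp$ be orthonormal eigenvectors of $S$. Put $v_3:=\tau$ and $\lambda_3:=2-\tr S\geq1$. Then
\[
\cQ_\Pi(\G)=\Lambda+4\alpha\,e_3\cdot\sigma w,\qquad\Lambda:=\frac12\sum_{i=1}^3\lambda_i\bigl(|\Sigma v_i|^2+4(w\cdot v_i)^2\bigr).
\]
If $\lambda_1=0$ then $\alpha=0$, so assume $\lambda_1>0$. Orthonormalize $v_3,v_2,v_1$ in this order to get $f_3=\tau,f_2,f_1$. Since $\lambda_1\leq\lambda_2\leq\lambda_3$,
\[
|\Sigma f_i|+|w\cdot f_i|\leq C(\Lambda/\lambda_i)^{1/2},
\]
where $C$ denotes absolute constants. In the basis $(f_i)$ we have $2\sigma_{ij}=\Sigma_{ij}$ for $i\neq j$, and $2\sigma_{ii}=-\sum_{j\neq i}\Sigma_{jj}$. Hence $|\sigma|\leq C(\Lambda/\lambda_1)^{1/2}$ and $|\sigma f_1|\leq C(\Lambda/\lambda_2)^{1/2}$. Consequently,
\begin{align*}
|\sigma w|&\leq|\sigma f_1||w_1|+|\sigma|(|w_2|+|w_3|)\leq C\Lambda(\lambda_1\lambda_2)^{-1/2},\\
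|\tau\cdot\sigma w|&\leq|\Sigma f_3||w|+|\sigma||w_3|\leq C\Lambda\lambda_1^{-1/2}.
\end{align*}
Thus $|4\alpha\,e_3\cdot\sigma w|\leq C\sqrt{C_0}\,(\sqrt{\lambda_2}+|\tau-e_3|)\Lambda$. This is at most $\Lambda$ when $\varepsilon_0$ is small.
\end{proof}

\subsection{Reduction to ordinary differential equations}

Use the coordinates
\[
q=c\,e^{\mathrm k\theta}+s\,\mathrm i\,e^{\mathrm k\varphi},\qquad c:=\cos\chi,\quad s:=\sin\chi,\quad0<\chi<\pi/2,
\]
and put
\[
f:=sc,\qquad\kappa:=\frac{c^2}{c^2+M^2s^2},\qquad h:=\frac cs\,\partial_\varphi-\frac sc\,\partial_\theta,\qquad\tau:=\frac{\partial_\varphi}{|\partial_\varphi|}.
\]
The volume form is a constant multiple of $f\,\ud\chi\,\ud\theta\,\ud\varphi$. Quaternion multiplication gives $\partial_\chi q=q\,\mathrm ie^{\mathrm k(\theta+\varphi)}$ and $hq=(\partial_\chi q)\mathrm k$. Hence $(\partial_\chi,h)$ is an orthonormal basis of $X_3^\perp$, and in complex notation
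\begin{equation}\label{eq:frame}
X_1-\mathrm iX_2=e^{\mathrm i(\theta+\varphi)}(\partial_\chi+\mathrm ih).
\end{equation}
Moreover $MX_3=\partial_\theta+\partial_\varphi$, so that
\begin{equation}\label{eq:tau}
\partial_\varphi=fh+Ms^2X_3,\qquad\langle h,\tau\rangle\tau=(\kappa/f)\,\partial_\varphi.
\end{equation}

Let $p,t,n,Y,Z$ be functions of $\chi$. We take
\begin{equation}\label{eq:ansatz}
\Pi:=\Pi_H+(2-\tr\Pi_H)\,\tau\otimes\tau,\qquad
\Pi_H:=\begin{pmatrix}t\sin^2\theta+(2p-t)\cos^2\theta&Y\sin2\theta\\ Z\sin2\theta&2n\cos^2\theta\end{pmatrix}.
\end{equation}
Here $\Pi_H$ is written in the basis $(\partial_\chi,h)$, and $\Pi_HX_3=0$.

Let $W=a_1\partial_\chi+a_2h+a_3\partial_\varphi$ have coefficients independent of $\varphi$. Then
\[
f\dv W=\partial_\chi(fa_1)-s^2\partial_\theta a_2,\qquad f\,W(\theta+\varphi)=f'a_2+fa_3.
\]
In particular $\dv(\Pi X_3)=0$. By \eqref{eq:frame}, the other two divergence conditions are
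\[
\dv(\Pi\partial_\chi)=(\Pi h)(\theta+\varphi),\qquad\dv(\Pi h)=-(\Pi\partial_\chi)(\theta+\varphi).
\]
We use \eqref{eq:tau} and compare the coefficients of $1$, $\cos2\theta$ and $\sin2\theta$. The conditions become
\begin{equation}\label{eq:ode}
\begin{aligned}
(fp)'&=f'n+\kappa(2-p-n),\\
(ft)'&=-2s^2Z+\kappa(2-t),\\
(fY)'&=-2s^2n-f'Z.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:profiles}
There are $\delta\in(0,\pi/8)$ and $C_0>0$ such that, for all large $M$, the system \eqref{eq:ode} has a bounded piecewise smooth solution on $(0,\pi/2)$ with $p,t,Y$ continuous and with these properties.
\begin{enumerate}
\item On $(0,\delta)$, we have $n=Y=Z=0$ and $0\leq p=t\leq2$.
\item On $(\delta,\pi/2)$, all five functions are uniformly $O(1/M)$, and
\[
n\geq0,\qquad2p\geq t\geq0,\qquad(Y-Z)^2\leq C_0\bigl(2nt-(Y+Z)^2\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
On $(\delta,\pi/2)$ we prescribe $(n,Z)$ and solve for $\Phi:=(fp,ft,fY)$ backward from $\Phi(\pi/2)=0$. Steps 1 and 2 treat the model system, in which $\kappa$ is replaced by $0$.

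\smallskip\noindent\emph{Step 1: the model on $[\pi/4,\pi/2)$.}
With $v:=\cot\chi$, take $n=(1+3v^2)/(2s^4)$ and $Z=1/(2s^4)$. Since $v'=-s^{-2}=-(1+v^2)$, $f=s^2v$ and $f'=s^2(v^2-1)$, we find
\[
\Phi=\Bigl(\frac v2+\frac{v^3}3-\frac{3v^5}{10},\ v,\ \frac v2+\frac{7v^3}6\Bigr).
\]
Therefore $t=s^{-2}$ and
\[
2p-t=\frac{v^2(10-9v^2)}{15s^2},\qquad2nt-(Y+Z)^2=\frac{2v^2(3+v^2)}{9s^4},\qquad Y-Z=\frac{2v^2}{3s^2}.
\]
As $0<v\leq1$, there is $c_1>0$ with
\begin{equation}\label{eq:strict}
n,t\geq c_1,\quad2p-t\geq c_1c^2,\quad2nt-(Y+Z)^2\geq c_1c^2,\quad|Y-Z|\leq c/c_1.
\end{equation}
At the left endpoint, $\Phi(\pi/4)=(\frac8{15},1,\frac53)$.

The functions $f'$ and $s^2$ are linearly independent on every interval. We can therefore fix three smooth pairs $(n_i,Z_i)$, supported in $(\pi/4,\pi/3)$, whose model values $\Phi(\pi/4)$ are the standard basis of $\R^3$. A \emph{correction} means adding a linear combination of these pairs to $(n,Z)$. It changes nothing on $[\pi/3,\pi/2)$.

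\smallskip\noindent\emph{Step 2: the model on $(\delta,\pi/4)$.}
Put
\[
F:=1-\frac{10}3\int_0^{\pi/4}2s^2\,\ud\chi=\frac{16-5\pi}6\in\Bigl(0,\frac8{15}\Bigr).
\]
On $(\delta,\pi/4)$, take
\[
Z=-\frac{10}3,\qquad n=\sqrt\delta+\frac1\delta\Bigl(\frac8{15}-F\Bigr)\mathbf 1_{(\delta,2\delta)}.
\]
Integration gives $\Phi(\delta)=(F,F,0)+O(\sqrt\delta)$. After a correction of size $O(\sqrt\delta)$ we have exactly
\begin{equation}\label{eq:match}
\Phi(\delta)=(F,F,0).
\end{equation}
For small $\delta$, the bounds \eqref{eq:strict} persist on $[\pi/4,\pi/2)$ with a smaller $c_1$.

On $(\delta,\pi/4)$, both $fp$ and $ft$ increase from $F$. As $\delta\to0$,
\[
(ft)(2\delta)\to F,\qquad(ft)(\pi/4)\to1,\qquad2(fp)(2\delta)\to\tfrac{16}{15}.
\]
Hence $2p>t>0$ on $[\delta,\pi/4]$ for small $\delta$. Next,
\[
f\,(Y+Z)=-\frac{10}3f(\delta)-\int_\delta^\chi2s^2n=O(\delta+\sqrt\delta\,\chi^3).
\]
So $(Y+Z)^2=O(\delta/\chi)$, whereas $2nt\geq2F\sqrt\delta/\chi$. We now fix a sufficiently small $\delta$. Then \eqref{eq:strict} holds on all of $(\delta,\pi/2)$ for some $c_1>0$. From here on, constants may depend on $\delta$.

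\smallskip\noindent\emph{Step 3: the exact system on $(0,\delta)$.}
The function $\nu:=\sqrt{1-\kappa}$ satisfies $f\nu'=\kappa\nu$. Thus
\[
n=Y=Z=0,\qquad p=t=\frac2{\nu f}\int_0^\chi\nu\kappa
\]
solves \eqref{eq:ode}. Since $(\nu f)'=\nu\kappa+\nu f'\geq\nu\kappa$ on $(0,\delta)$, we have $0<p\leq2$. The substitution $r=M\tan\chi$ shows that
\[
M\int_0^\delta\nu\kappa\longrightarrow\int_0^\infty\frac{r\,\ud r}{(1+r^2)^{3/2}}=1\qquad(M\to\infty).
\]
So $\lambda:=(fp)(\delta)/F$ satisfies $M\lambda\to2/F$.

\smallskip\noindent\emph{Step 4: the exact system on $(\delta,\pi/2)$.}
Write each of the five unknowns as $\lambda$ times a new unknown, denoted by the same letter. In \eqref{eq:ode}, this replaces the two source terms $2\kappa$ by $2\kappa/\lambda$. Continuity at $\delta$ becomes \eqref{eq:match}. On this interval,
\[
\kappa=O(c^2/M^2),\qquad\kappa/f=O(c/M^2),\qquad\kappa/\lambda=O(c^2/M).
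\]
So the system is a regular linear system for $\Phi$. Take $(n,Z)$ from Steps 1 and 2. By Gronwall's inequality, $\Phi$ differs from its model value by $O(c^3/M)$. Hence $p$ and $t$ change by $O(c^2/M)$, while $Y$ is unchanged.

The value $\Phi(\delta)$ is an affine function of the three coefficients of a correction, with linear part $\I+O(1/M)$. A further correction of size $O(1/M)$ therefore restores \eqref{eq:match}. For large $M$, the bounds \eqref{eq:strict} still hold with $c_1/2$. Multiplying by $\lambda$ gives (2), with $C_0=8/c_1^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Define $\Pi$ by \eqref{eq:ansatz} and Lemma~\ref{lem:profiles}. We check the three conditions of Lemma~\ref{lem:calib}.

By \eqref{eq:ode}, the fields $\Pi X_j$ are divergence free away from finitely many tori $\{\chi=\text{const}\}$ and the two circles $\chi=0,\pi/2$. Their normal components across the tori involve only $p,t,Y$ and are continuous. The circles contribute nothing, since they have codimension two and the fields are bounded. This proves (a).

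For $\chi<\delta$, condition (b) follows from Lemma~\ref{lem:pointwise}(1). For $\chi>\delta$, split $\Pi_H$ into its symmetric part $S$ and its skew part $\alpha[e_3]$. As a $2\times2$ matrix, $S$ has nonnegative diagonal, and
\begin{align*}
\det S&=\bigl(2nt-(Y+Z)^2\bigr)\sin^2\theta\cos^2\theta+2n(2p-t)\cos^4\theta,\\
\alpha^2&=(Y-Z)^2\sin^2\theta\cos^2\theta.
\end{align*}
Hence $S\geq0$ and $\alpha^2\leq C_0\det S$. By Lemma~\ref{lem:profiles} and \eqref{eq:tau}, $\tr S+|\tau-X_3|=O(1/M)$. So Lemma~\ref{lem:pointwise}(2) gives (b) for large $M$.

Up to a null set, the equator is $\{\cos\theta=0\}$. There $\Pi=t\,\partial_\chi\otimes\partial_\chi+(2-t)\,\tau\otimes\tau$, and both $\partial_\chi$ and $\tau$ are tangent to the equator. The discontinuities of $\Pi$ meet the equator in a null set. This proves (c), so $U_0$ is a local minimizer.

Finally, take $M=\sqrt{2\ell}$ and project $U_0$ to $\cN_\ell$ by the covering of Lemma~\ref{lem:orbits}. The projected map is discontinuous at $0$. Consider a competitor that agrees with it outside $B_L$. An $H^1$ map on a ball lifts to an $H^1$ map into the universal cover, and on a connected domain such lifts are unique up to a deck transformation \cite{BC}. So the competitor has a lift on $B_{2L}$ that equals $U_0$ on $B_{2L}\setminus B_L$. Minimality of $U_0$ gives minimality of its projection.
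\end{proof}

\end{document}
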